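\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Pcal}{{\mathcal P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Exact Berezin quantizations]
{Calabi functions and exact Berezin quantizations of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
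Suppose that the Bergman density of the $k$-th power of a positive line bundle on a compact complex manifold $M$ is a polynomial in $k$, as it is for a regular quantization. We prove that the Calabi function centered at any point has exactly one critical point. It follows that $M$ is rational, that its cohomology is of type $(p,p)$, and that on $\PP^n$ the metric is Fubini--Study. For a regular quantization in a class proportional to $c_1(M)$, we prove that the Bochner coordinates at every point identify a Zariski open set with $\C^n$ and that the Berezin star product of covariant symbols is rational in the formal parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a positive Hermitian line bundle on a compact complex manifold $M$ of dimension $n$. In Berezin's quantization \cite{Ber}, functions on $M$ serve as symbols of operators on the spaces $H_k=H^0(M,L^k)$. The composition of symbols and the Berezin transform are given by integrals built from the reproducing kernel of $H_k$. Their asymptotic expansions in $\nu=1/k$ produce a star product with separation of variables \cite{CGR2}, \cite{KS}.

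These expansions are formal oscillatory integrals. Their phases come from the cyclic Calabi functions $G^{(l)}$, whose exponentials Karabegov expressed in \cite{Kar} through an algebra of distributions supported at a point. All these objects live on the formal neighborhood of the diagonal. One may ask when the formal description is exact, and what the Calabi functions then say about $M$ as a whole.

The question goes back to Berezin's original construction, which assumes that the Bergman density $\rho_k$, the norm of the reproducing kernel on the diagonal, is constant. Cahen, Gutt, and Rawnsley \cite{CGR1}, \cite{CGR2} called a quantization {\it regular} if this holds for all large $k$. The only known compact examples are the flag manifolds. Whether there are others is an open problem \cite{ALZ2}, and Arezzo, Loi, and Zuddas conjectured in \cite{ALZ1} that there are none. They verified this for curves and for toric K\"ahler--Einstein manifolds of dimension at most four. For K\"ahler--Einstein surfaces it follows from the recent work \cite{LC}. In arbitrary dimension it is known that the scalar curvature is constant, and that it is positive in the Einstein case \cite{Hul}.

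A weaker requirement is that $\rho_k(x)$ be a polynomial in $k$ whose coefficients may depend on $x$. Loi, Mossa, and Zuddas \cite{LMZ} classified the curves with this property and showed that it forces the logarithmic term of the Szeg\H{o} kernel to vanish. Lu and Tian \cite{LT} conjectured that on $\PP^n$ this term vanishes only for the Fubini--Study metrics, and proved this for $n=1$ and near those metrics. Further local rigidity theorems are given in \cite{LPZ} and \cite{LS}.

In this paper we show that in every dimension these conditions impose on $M$ much of the structure of a flag manifold. We work with a class of quantizations that we call {\it exact}. It contains both classes above, and it also contains nonhomogeneous examples.

For an exact quantization, the Calabi function centered at a point $y$ is an exhaustion of a Zariski open set $U_y$. We prove that $y$ is its only critical point (Theorem \ref{T:crit}). Thus $U_y$ is diffeomorphic to $\R^{2n}$ and plays the role of the big Bruhat cell. We deduce that $M$ is a rational variety and that $H^{p,q}(M)=0$ for $p\neq q$ (Theorem \ref{T:geom}). We also obtain the conclusion of the Lu--Tian conjecture for all exact quantizations of $\PP^n$, with no assumption of symmetry or of closeness to a given metric (Corollary \ref{C:pn}).

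For a regular quantization, the Hilbert polynomial splits into linear factors over $\Q$, as in the Weyl dimension formula (Proposition \ref{P:weyl}). Suppose in addition that $c_1(M)$ is proportional to $c_1(L)$, which is automatic if $b_2(M)=1$. We prove that the Bochner coordinates at every point $y$ give an isomorphism $U_y\cong\C^n$ and that the twisted cotangent bundle of $M$ is affine (Theorem \ref{T:cell}). We also prove that the Berezin star product of covariant symbols is a rational function of $\nu$ and that the resulting algebra is the algebra of twisted differential operators on $M$ (Theorem \ref{T:star}). Rationality of the star product was proved for compact Hermitian symmetric spaces in \cite{CGR2} and for flag manifolds in \cite{Flag}, in both cases by means of the group action.

We do not prove the homogeneity conjecture in general. We obtain it when $b_2(M)=1$ and the index of $M$ is at least $n-2$ (Corollary~\ref{C:index}).

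The main argument is as follows. Since the kernel depends on $k$ in an elementary way, the reproducing formula can be continued in $k$, and it then applies to sections with poles. If the Calabi function had a second critical point, such sections would give an integral with a phase built from $G^{(2)}$ and $G^{(3)}$ that is stationary at that point. This integral decays like a power of $k$, whereas the reproducing formula says that it decays exponentially.

In Section \ref{S:exact} we define exact quantizations and construct their global Calabi functions. In Section \ref{S:mean} we continue the reproducing formula. In Section \ref{S:crit} we prove the theorem on critical points, and in Section \ref{S:geom} we derive its geometric consequences. Section \ref{S:reg} treats regular quantizations, and Section \ref{S:alg} treats their star products.

\section{Exact quantizations}\label{S:exact}

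Let $M$ be a compact connected complex manifold of dimension $n\geq1$. Let $L$ and $E$ be Hermitian holomorphic line bundles on $M$ whose local holomorphic frames have squared norms $e^{-\Phi}$ and $e^{-\Theta}$, respectively. We assume that $\omega=i\p\bar\p\Phi$ is a K\"ahler form and denote by $\mu$ the multiple of $\omega^n$ of total mass one.

We denote by $\overline M$ the conjugate manifold. Both $M$ and $\overline M$ are projective. A function, section, or form on a Zariski open set will be called {\it algebraic} if it is rational and has no poles on that set. Sections are written in local frames, so that a holomorphic section on $M\times\overline M$ is holomorphic in the first argument and antiholomorphic in the second. Such a section is determined by its restriction to the diagonal.

We equip $H_k=H^0(M,L^k\otimes E)$ with the $L^2$ product defined by $\mu$. Given an orthonormal basis $\{\sigma_j\}$, the reproducing kernel and the Bergman density are
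\[
\Pi_k(x,y)=\sum_j\sigma_j(x)\overline{\sigma_j(y)}\quad\mbox{and}\quad
\rho_k(x)=\Pi_k(x,x)e^{-k\Phi(x)-\Theta(x)}.
\]
We use two standard facts (see \cite[Section 4.1]{MM}). First, $k^{-n}\rho_k$ tends to a constant $c>0$. Second, if $x\neq y$, then for all multi-indices $\alpha,\beta$,
\begin{equation}\label{E:decay}
\p_x^\alpha\bar\p_y^\beta\Pi_k(x,y)=O(k^{-\infty})\,e^{k(\Phi(x)+\Phi(y))/2}.
\end{equation}

\begin{definition}
The quantization $(L,E)$ is called exact if there are a monic polynomial $\kappa$ and functions $a_0,\ldots,a_d$ on $M$ such that
\begin{equation}\label{E:exact}
\kappa(k)\rho_k(x)=\sum_{j=0}^d a_j(x)k^j
\end{equation}
for all large $k$. It is called regular if $E$ is the trivial Hermitian bundle and $\rho_k$ is constant for all large $k$.
\end{definition}

We may take $d=n+\deg\kappa$, and then $a_d=c$. A regular quantization is exact, because in that case $\rho_k=\dim H_k$. The finite expansions of \cite{LMZ} correspond to $E$ trivial and $\kappa$ a power of $k$. Since the metric on $E$ is arbitrary, the definition also covers every smooth volume form in place of $\mu$.

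\begin{proposition}\label{P:kernel}
For an exact quantization the following statements hold.
\begin{enumerate}
\item There is a holomorphic section $K$ of $L\boxtimes\overline L$ on $M\times\overline M$ such that $K(x,x)=e^{\Phi(x)}$.
\item There are an integer $m\geq0$ and meromorphic sections $R_j$ of $E\boxtimes\overline E$ such that the $K^mR_j$ are holomorphic and, for large $k$,
\[
\kappa(k)\Pi_k=R(k)K^k,\quad\mbox{where } R(s)=\sum_{j=0}^dR_js^j.
\]
\item The function
\[
\psi(x,y)=\frac{|K(x,y)|^2}{K(x,x)K(y,y)}
\]
satisfies $\psi(x,y)<1$ for $x\neq y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $k$ consider the Hankel determinant
\[
\Delta_k=\det(\Pi_{k+i+j})_{i,j=0}^d,
\]
and let $\Delta_k'$ be obtained from it by replacing the last column with $(\Pi_{k+i+d+1})_i$. Both are holomorphic sections of line bundles on $M\times\overline M$. Taking successive differences of rows and of columns in the Hankel matrix of a polynomial of degree $d$ makes that matrix antitriangular. To use this, we replace each entry $\Pi_l$ in both determinants with $\kappa(l)\Pi_l$ and keep the same notation. Then (\ref{E:exact}) gives, on the diagonal,
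\[
\Delta_k=\pm(d!\,c)^{d+1}e^{(d+1)((k+d)\Phi+\Theta)}\neq0.
\]
The $(d+1)$-st difference of a polynomial of degree $d$ vanishes, so $\Delta_k'=(d+1)e^\Phi\Delta_k$ on the diagonal. Hence
\[
K=\frac{\Delta_k'}{(d+1)\Delta_k}
\]
is a meromorphic section of $L\boxtimes\overline L$ which is holomorphic near the diagonal and equals $e^\Phi$ on it. The identities $\Delta_{k+l}=K^{(d+1)l}\Delta_k$, $l\geq 0$, hold on the diagonal and therefore everywhere. Since $l$ is arbitrary, $K$ has no poles. This proves (1).

Define $R(s)$ by Lagrange interpolation of $\kappa(k)\Pi_kK^{-k}$ at $d+1$ large values of $k$. The identity in (2) holds on the diagonal by (\ref{E:exact}), and hence everywhere.

Suppose that $x\neq y$ and $K(x,y)\neq0$. Choose a derivative $\p_x^\alpha\bar\p_y^\beta$ of the lowest order for which $r(s)=\p_x^\alpha\bar\p_y^\beta R(s,x,y)$ is a nonzero polynomial. Then
\[
\kappa(k)\,\p_x^\alpha\bar\p_y^\beta\Pi_k(x,y)=r(k)K(x,y)^k.
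\]
By (\ref{E:decay}), $\psi(x,y)^{k/2}=O(k^{-\infty})$, which proves (3).
\end{proof}

We have $K(y,x)=\overline{K(x,y)}$. We set
\[
Z=\{K\neq0\}\subset M\times\overline M,\qquad U_y=\{z\in M\,|\,K(z,y)\neq0\}.
\]
These are complements of ample divisors and hence smooth affine varieties. The cyclic Calabi functions of $\omega$ (see \cite{Kar}) now have globally defined exponentials,
\[
\exp G^{(l)}(x_1,\ldots,x_l)=\frac{K(x_1,x_2)K(x_2,x_3)\cdots K(x_l,x_1)}{K(x_1,x_1)K(x_2,x_2)\cdots K(x_l,x_l)}.
\]
We call
\[
D=-G^{(2)}=-\log\psi
\]
{\it the Calabi function}. It is the diastasis of \cite{Cal}. It is a proper nonnegative function on $Z$ which vanishes exactly on the diagonal. In coordinates $u$ centered at $x$ in which the matrix $g=(\p_j\bar\p_l\Phi)$ is the identity at $x$,
\begin{equation}\label{E:hess}
D(u,x)=|u|^2+O(|u|^3).
\end{equation}

\medskip

{\it Example.} Let $M$ be the blow-up of $\PP^2$ at a point and $E$ its canonical bundle, with the metric defined by $\mu$. In affine coordinates put $K_1=1+x_1\bar y_1$, $K_2=K_1+x_2\bar y_2$, and $K=K_1K_2$. The monomials are orthogonal, and their norms are products of two beta integrals. Summation gives, up to a constant factor,
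\[
\Pi_k=(k-1)\big(kK_2+(k-2)K_1\big)K_1^{k-1}K_2^{k-3}
\]
(compare the appendix of \cite{LS}). Thus a manifold with an exact quantization need not be homogeneous.

\section{A mean value formula}\label{S:mean}

In Sections \ref{S:mean}--\ref{S:geom} we fix an exact quantization. Given $y\in M$, we say that an algebraic section $f$ of $E$ over $U_y$ has {\it pole order at most $a$}, where $a\geq0$, if $fK(\cdot,y)^a$ is holomorphic on $M$. In terms of pointwise norms we then have
\begin{equation}\label{E:bounds}
|f(z)|\leq C\psi(z,y)^{-a/2},\quad |R(s,y,z)|\leq C(1+|s|)^d\psi(z,y)^{-m/2}.
\end{equation}

\begin{lemma}\label{L:mean}
If $f$ has pole order at most $a$ and $\Re s\geq(a+m)/2$, then
\begin{equation}\label{E:mean}
\kappa(s)f(y)=\int_{U_y}R(s,y,z)f(z)e^{-\Theta(z)}\,\psi(z,y)^s\,\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
If $s=k$ is a large integer, then $fK(\cdot,y)^k\in H_k$. The reproducing formula for this section at $y$, multiplied by $\kappa(k)K(y,y)^{-k}$, is (\ref{E:mean}).

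By (\ref{E:bounds}) and the inequality $\psi\leq1$, the difference of the two sides of (\ref{E:mean}), divided by $(1+s)^d$, is bounded and continuous on the half-plane $\Re s\geq(a+m)/2$ and holomorphic in its interior. It vanishes at all large integers. Since $\sum 1/k=\infty$, these zeros violate the Blaschke condition, so the difference is identically zero.
\end{proof}

\noindent{\it Remark.} The reproducing property of $\Pi_k$ gives (\ref{E:mean}) at $s=k$ for $a\leq k$. The lemma extends it to $a\leq2k-m$, and we will use the endpoint of this range.

\section{Critical points of the Calabi function}\label{S:crit}

Let $Q$ be a holomorphic quadratic form on $\C^n$. For a holomorphic polynomial $p$ and an antiholomorphic polynomial $q$ we set
\[
(p,q)_Q=\int_{\C^n}p(u)q(\bar u)\,e^{-|u|^2+Q(u)-\overline{Q(u)}}\,dV(u).
\]
The next lemma is a counterpart of the nondegeneracy of the pairing defined by a formal oscillatory integral \cite[Lemma 2.1]{Kar}.

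\begin{lemma}\label{L:gauss}
If $q\neq0$, then $(p,q)_Q\neq0$ for some monomial $p$.
\end{lemma}

\begin{proof}
Let $I$ be the space of all $q$ such that $(p,q)_Q=0$ for every $p$. Integration by parts gives
\[
(p,\bar u_jq)_Q=(\p_jp+p\,\p_jQ,\,q)_Q,\qquad
(p,\bar\p_jq-q\,\overline{\p_jQ})_Q=(u_jp,q)_Q.
\]
By the first identity, $I$ is an ideal. By the second, it is then closed under differentiation. If $I\neq0$, it follows that $1\in I$. But $(1,1)_Q\neq0$, because it is the integral of the exponential of a quadratic form with negative definite real part.
\end{proof}

\begin{theorem}\label{T:crit}
For an exact quantization and any $y\in M$, the point $y$ is the only critical point of the function $D(\cdot,y)$ on $U_y$.
\end{theorem}

\begin{proof}
Suppose that $x\neq y$ is a critical point. We introduce two functions on $U_y$,
\[
\phi(z)=\frac{K(z,x)K(x,y)}{K(z,y)K(x,x)}\quad\mbox{and}\quad
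\Psi(z)=\phi(z)^2\,\frac{\psi(z,y)}{\psi(x,y)}.
\]
They do not depend on the local frames. In terms of the cyclic Calabi functions,
\[
\Psi(z)=\exp\big(2G^{(3)}(x,y,z)-G^{(2)}(x,y)-G^{(2)}(y,z)\big).
\]
The function $\phi$ is algebraic and has pole order at most one. Directly from the definitions, $\phi(x)=\Psi(x)=1$, $\phi(y)=\psi(x,y)$, and
\begin{equation}\label{E:moduli}
|\phi(z)|^2=\frac{\psi(z,x)\psi(x,y)}{\psi(z,y)},\qquad|\Psi(z)|=\psi(z,x).
\end{equation}

We first find the expansion of $\log\Psi$ at $x$. Since $\phi$ is holomorphic and $x$ is critical, $\bar\p\log\Psi=-\bar\p D(\cdot,y)$ vanishes at $x$. The differential of $\Re\log\Psi=-D(\cdot,x)$ also vanishes at $x$. Hence $d\log\Psi(x)=0$. The imaginary part of $\log\Psi$ equals that of the holomorphic function $2\log\phi$. In the coordinates of (\ref{E:hess}) we therefore have
\begin{equation}\label{E:phase}
\log\Psi=-|u|^2+Q(u)-\overline{Q(u)}+O(|u|^3)
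\end{equation}
for some holomorphic quadratic form $Q$.

Next we expand the amplitude near $x$,
\[
R(k,y,u)=\sum_{j,\alpha}R_{j\alpha}k^j\bar u^\alpha.
\]
Not all $R_{j\alpha}$ vanish, because $U_y$ is connected and $R_d(y,y)\neq0$. Let $\delta$ be the maximum of $j-|\alpha|/2$ over the nonzero coefficients. Then
\begin{equation}\label{E:ampl}
\lim_{k\to\infty}k^{-\delta}R(k,y,u/\sqrt k)=q(\bar u):=\sum_{j-|\alpha|/2=\delta}R_{j\alpha}\bar u^\alpha,
\end{equation}
and $q$ is a nonzero polynomial. Each $R_j(y,\cdot)$ vanishes at $x$ to order at least $2(j-\delta)$. So for small $\varepsilon>0$ and $|u|\leq\varepsilon\sqrt k$, the expression under the limit is bounded by a fixed polynomial in $|u|$.

By Lemma \ref{L:gauss}, there is a monomial $p$ with $(p,q)_Q\neq0$. Since $U_y$ is affine, there is an algebraic section $f$ of $E$ over $U_y$ which equals $p(u)$ modulo terms of higher order at $x$. Let its pole order be at most $a$, and put $l=a+m$. For large $k$ the section $\phi^{2k-l}f$ has pole order at most $2k-m$. We apply Lemma \ref{L:mean} to it with $s=k$ and divide by $\psi(x,y)^k$:
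\begin{equation}\label{E:key}
\kappa(k)\,\psi(x,y)^{k-l}f(y)=\int_{U_y}R(k,y,\cdot)\,f\,e^{-\Theta}\phi^{-l}\,\Psi^k\,\mu.
\end{equation}

By (\ref{E:bounds}) and (\ref{E:moduli}), the integrand is bounded by $Ck^d\psi(z,x)^{k-l/2}$ on all of $U_y$. By Proposition \ref{P:kernel}(3) and the compactness of $M$, the complement of the ball $|u|<\varepsilon$ gives an exponentially small contribution. On this ball $|\Psi|\leq e^{-|u|^2/2}$ if $\varepsilon$ is small. We substitute $u/\sqrt k$ for $u$ and use (\ref{E:phase}), (\ref{E:ampl}), and dominated convergence. The right-hand side of (\ref{E:key}) is then seen to be
\[
k^{\delta-n-\frac12\deg p}\,\big(C_0\,(p,q)_Q+o(1)\big)
\]
with $C_0>0$. The left-hand side decays exponentially, since $\psi(x,y)<1$. This is a contradiction.
\end{proof}

\section{The geometry of exact quantizations}\label{S:geom}

Under a change of frame of $L$, the potential $\Phi$ becomes $\Phi+\log|v|^2$ with $v$ holomorphic and invertible. We glue local copies of the holomorphic cotangent bundle by the translations $\xi\mapsto\xi+d\log v$. The result is an algebraic affine bundle $T^*_LM\to M$, {\it the twisted cotangent bundle}. It is also called the canonical extension of $M$ \cite{GW}. There is a morphism
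\[
\beta:Z\to T_L^*M,\qquad\beta(x,y)=(x,\p_x\log K(x,y)),
\]
whose germ along the diagonal exists for every real analytic K\"ahler metric and is used in \cite{Feix}. Its Jacobian is $\det g(x,y)$, where
\[
g(x,y)=\p_x\bar\p_y\log K(x,y).
\]
In particular, $\beta$ is a local biholomorphism along the diagonal. We also have the conjugate morphism
\[
\bar\beta(x,y)=(y,\bar\p_y\log K(x,y)).
\]
For fixed $y$, the components of $\bar\p_y\log K(\cdot,y)$ are algebraic functions on $U_y$. Up to an affine transformation, they are {\it the Bochner coordinates} at $y$ (see \cite{Cal}).

\begin{theorem}\label{T:geom}
Suppose that $M$ has an exact quantization.
\begin{enumerate}
\item For every $y$, the set $U_y$ is diffeomorphic to $\R^{2n}$. The manifold $M$ is simply connected, and the irreducible components of $M\setminus U_y$ form a basis of $H^2(M,\Z)$.
\item The morphism $\beta$ is birational. The Bochner coordinates at a general point define a birational map from $M$ to $\C^n$. In particular, $M$ is rational.
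\item $H^{p,q}(M)=0$ for $p\neq q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The function $D(\cdot,y)$ is proper and nonnegative on $U_y$. By Theorem \ref{T:crit} and (\ref{E:hess}), its only critical point is a nondegenerate minimum. Hence $U_y$ is diffeomorphic to $\R^{2n}$. The map $\pi_1(U_y)\to\pi_1(M)$ is surjective, so $M$ is simply connected. The exact sequence of the pair gives $H^2(M,U_y;\Z)\cong H^2(M,\Z)$. By duality, the former group is freely generated by the components of $M\setminus U_y$.

(2) For $(x,y)\in Z$ we have
\[
\p_xD(x,y)=\p\Phi(x)-\p_x\log K(x,y).
\]
Thus $\beta(x,y)=\beta(x,x)$ if and only if $x$ is a critical point of $D(\cdot,y)$, that is, if and only if $y=x$. So the fiber of $\beta$ over each point $\beta(x,x)$ is a single point.

The points $\beta(x,x)$ are Zariski dense in $T_L^*M$, because $\beta$ is dominant and the diagonal is Zariski dense in $Z$. Over a nonempty Zariski open set the number of points in a fiber equals the degree of $\beta$. Hence this degree is one. The same holds for $\bar\beta$. Being birational over $\overline M$, the morphism $\bar\beta$ restricts to a birational morphism $U_y\to\C^n$ for general~$y$.

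(3) The function $D$ is proper on $Z$ and has no critical points off the diagonal. By (\ref{E:hess}), the diagonal is a nondegenerate manifold of minima. Hence the diagonal embedding $\iota:M\to Z$ is a homotopy equivalence.

Let $\pi_1:Z\to M$ and $\pi_2:Z\to\overline M$ be the projections. Both $\pi_1\iota$ and $\pi_2\iota$ are the identity of the underlying topological space of $M$. Therefore $\pi_1^*$ and $\pi_2^*$ are one and the same isomorphism on rational cohomology. The projections are algebraic, so both pullbacks are isomorphisms of mixed Hodge structures \cite{Del}. It follows that $H^{p,q}(M)=H^{p,q}(\overline M)$ as subspaces of $H^{p+q}(M,\C)$. But $H^{p,q}(\overline M)=H^{q,p}(M)$, which meets $H^{p,q}(M)$ trivially if $p\neq q$.
\end{proof}

\begin{corollary}\label{C:pn}
For any exact quantization of $\PP^n$, the form $\omega$ is a multiple of the Fubini--Study form in suitable homogeneous coordinates.
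\end{corollary}

\begin{proof}
If $L=\O(l)$, then $K$ is a polynomial of bidegree $(l,l)$. Each of its irreducible factors depends on both arguments, since $K$ has no zeros on the diagonal. Let $K_0$ be the product of the distinct irreducible factors. For general $y$ the polynomial $K_0(\cdot,y)$ has no multiple factors, and by Theorem \ref{T:geom}(1) its zero set is a hyperplane. Hence $K_0$ is irreducible of degree one in the first argument. After rescaling, $K=K_0^l$, and $K_0$ is a sesquilinear form. Since $K_0(x,x)^l>0$ for $x\neq0$, the argument of $K_0(x,x)$ is constant. Thus a constant multiple of $K_0$ is a positive definite Hermitian form.
\end{proof}

\noindent{\it Remark.} Let $\Omega\subset\C^{n+1}$ be the circular domain defined by a positively curved metric on $\O(1)$. Write its Bergman kernel as $b(tz,z)=\sum b_k(z)t^k$ for $z\in\p\Omega$. In polar coordinates one finds that $b_k=(k+n+1)e^\Theta\rho_k$, where $E$ is the trivial bundle with a suitable metric $e^{-\Theta}$. Corollary \ref{C:pn} thus shows that $\Omega$ is linearly equivalent to the ball whenever $(1-t)^{n+2}b(tz,z)$ is a polynomial in $t$ of bounded degree for $z\in\p\Omega$.

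\section{Regular quantizations}\label{S:reg}

From now on the quantization is regular. Let $P(s)=\chi(M,L^s)$ be the Hilbert polynomial. For large $k$,
\begin{equation}\label{E:reg}
\Pi_k=P(k)K^k.
\end{equation}

\begin{proposition}\label{P:weyl}
There are positive rational numbers $\gamma_1,\ldots,\gamma_n$ such that
\[
P(s)=\prod_{j=1}^n\frac{s+\gamma_j}{\gamma_j}.
\]
If $c_1(M)=\lambda c_1(L)$ in real cohomology, then $\lambda>0$ and $c_1(M)^n\geq2^nn!$.
\end{proposition}

\begin{proof}
Lemma \ref{L:mean} with $f=1$ and $m=0$ gives
\[
\int_{U_y}\psi(z,y)^s\mu(z)=\frac1{P(s)},\qquad\Re s\geq0.
\]
In particular, $P(0)=1$. The function $\psi(\cdot,y)$ is real analytic and nonnegative on the compact manifold $M$. By \cite{At}, the integral extends meromorphically to $\C$ with poles only at negative rational numbers. This gives the factorization.

By the Riemann--Roch theorem, $c_1(L)^n=n!/\prod\gamma_j$. If $c_1(M)=\lambda c_1(L)$, it also gives $\sum\gamma_j=n\lambda/2$. Hence $\lambda>0$ and $\prod\gamma_j\leq(\lambda/2)^n$.
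\end{proof}

The bound on $c_1(M)^n$ is attained by the manifolds of complete flags.

\begin{theorem}\label{T:cell}
Suppose that the quantization is regular and that $c_1(M)$ is proportional to $c_1(L)$. Then $\beta:Z\to T^*_LM$ is an isomorphism. In particular, $T_L^*M$ is affine, and for every $y\in M$ the Bochner coordinates at $y$ define an isomorphism of $U_y$ onto $\C^n$.
\end{theorem}

\begin{proof}
The coefficient of $k^{n-1}$ in the expansion of $\rho_k$ is a nonzero multiple of the scalar curvature \cite[Section 4.1]{MM}. So the scalar curvature is constant and the Ricci form is harmonic. Being cohomologous to $\lambda\omega$, the Ricci form equals $\lambda\omega$.

Write $\lambda=a/b$ with positive integers $a,b$. The Hermitian line bundle $(\Omega^n_M)^b\otimes L^a$ is flat. Since $M$ is simply connected, this bundle has a holomorphic section $v$ of length one. The identity
\[
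(\det g(x,y))^bK(x,y)^a=v(x)\overline{v(y)}
\]
holds on the diagonal and hence on $Z$. Therefore $\beta$ is \'etale. It is birational by Theorem \ref{T:geom}, so it is an open embedding by Zariski's main theorem. The same holds for $\bar\beta$.

Thus the Bochner coordinates identify $U_y$ with an affine open subset of $\C^n$. The complement of such a subset is either empty or a hypersurface. The complement of a hypersurface has nonzero first Betti number, whereas $U_y$ is contractible. Hence $\bar\beta$ is surjective, and so is~$\beta$.
\end{proof}

Recall that the index of a Fano manifold is the largest integer dividing its first Chern class.

\begin{corollary}\label{C:index}
If $M$ has a regular quantization, $b_2(M)=1$, and the index of $M$ is at least $n-2$, then $(M,\omega)$ is homogeneous.
\end{corollary}

\begin{proof}
We have seen that $M$ is Fano and $\omega$ is K\"ahler--Einstein. By the uniqueness theorem \cite{BM}, it suffices to show that $M$ is a flag manifold. We use the classification of Fano manifolds of index at least $n-2$ (see \cite{IP}, \cite{Muk}). If the index is at least $n$, then $M$ is a projective space or a quadric. This covers $n\leq2$, so we assume that $n\geq3$. Let $H$ be the ample generator of the Picard group. By Proposition \ref{P:weyl}, all roots of $\chi(M,H^s)$ are real.

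If the index is $n-1$ and $H^n=l$, then $l\leq5$ and
\[
n!\,\chi(M,H^s)=\big(l\,s(s+n-1)+n(n-1)\big)\prod_{j=1}^{n-2}(s+j).
\]
The roots are real only if $l(n-1)\geq4n$, so $l=5$ and $n\geq5$. Then $M$ is $\mathrm{Gr}(2,5)$ or its hyperplane section.

If the index is $n-2$ and $H^n=2l$, then
\[
n!\,\chi(M,H^s)=(2s+n-2)\big(l\,s(s+n-2)+n(n-1)\big)\prod_{j=1}^{n-3}(s+j).
\]
The roots are real only if $l(n-2)^2\geq4n(n-1)$, which excludes $l\leq4$. The remaining values are $l=5,6,7,8,9,11$, for which $n$ is at most $6,10,8,6,5,3$, respectively. The inequality leaves
\[
(l,n)=(6,10),\ (6,9),\ (7,8),\ (7,7),\ (8,6),\ (9,5).
\]
These are the spinor tenfold, its hyperplane section, $\mathrm{Gr}(2,6)$, the two symplectic Grassmannians $\mathrm{IG}(2,6)$ and $\mathrm{IG}(3,6)$, and the adjoint variety of $G_2$.

All these manifolds are flag manifolds except the hyperplane sections of $\mathrm{Gr}(2,5)$ and of the spinor tenfold. Those two have nonreductive automorphism groups \cite{Pas}, \cite{DM}, so they carry no K\"ahler--Einstein metric by \cite{Mat}.
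\end{proof}

\noindent{\it Remark.} It is conjectured that a manifold with a Stein canonical extension has nef tangent bundle (see \cite{GW}, \cite{HP}), and that a Fano manifold with nef tangent bundle is homogeneous \cite{CP}. By Theorem \ref{T:cell}, these two conjectures together imply homogeneity for all regular quantizations with $c_1(M)$ proportional to $c_1(L)$.

\section{The algebra of covariant symbols}\label{S:alg}

We keep the assumptions of Theorem \ref{T:cell}. Let $\A$ be the algebra of algebraic functions on $Z$. It is spanned by the functions
\begin{equation}\label{E:symbol}
\frac{\sigma(x)\overline{\tau(y)}}{K(x,y)^l},\qquad\sigma,\tau\in H_l,\quad l\geq0.
\end{equation}
Restriction to the diagonal embeds $\A$ in $C^\infty(M)$. For $F\in\A$ and large $k$, the section $F\Pi_k$ is holomorphic by (\ref{E:reg}). It is the kernel of the operator on $H_k$ with {\it covariant symbol} $F$. We write $F*_kF'$ for the covariant symbol of the product of two such operators. By \cite{CGR2}, the asymptotic expansion of $F*_kF'$ in $\nu=1/k$ is the Berezin star product $F\star F'$.

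We will show that these operators are differential operators of bounded order. The proof adapts Kashiwara's argument for $b$-functions \cite{Kas}. We need the following facts.

Let $X$ be a smooth variety. We filter $\D_X[s_1,\ldots,s_r]$ by total order, giving each $s_j$ order one. A coherent module then has a characteristic variety $\Ch\subset T^*X\times\C^r$.

(a) Let $f_1,f_2$ be nonzero algebraic functions on $X$. The characteristic variety of $\D_X[s_1,s_2]f_1^{s_1}f_2^{s_2}$ is the closure $W$ of the set
\[
\{(x,\ t_1\,d\log f_1+t_2\,d\log f_2,\ t_1,t_2)\ |\ f_1(x)f_2(x)\neq0\},
\]
and $W\cap\{t_1=t_2=0\}$ is a conic Lagrangian subvariety of $T^*X$ (see \cite{KK}, \cite{BMM}).

(b) Let $X=U\times Y$ with $Y$ projective, and let $\pi:X\to U$ be the projection. If $\M$ is a coherent $\D_X[s]$-module, then the modules $R^i\pi_*(\Omega^\bullet_{X/U}\otimes\M)$ are coherent over $\D_U[s]$. Their characteristic varieties lie in
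\[
\{(z,\xi,t)\ |\ (z,u;\xi,0;t)\in\Ch\M\mbox{ for some }u\in Y\}.
\]
Moreover, this operation sends conic isotropic subvarieties of $T^*X$ to isotropic subvarieties of $T^*U$. Without the variable $s$, these are results of \cite[Section 4]{Kas}. The version with $s$ reduces to them: regard $s$ as differentiation along an additional line and extend scalars from $\D_X[s]$ to $\D_{X\times\C}$. This extension is faithfully flat, commutes with the direct image, and multiplies the characteristic variety by that line.

\begin{lemma}\label{L:order}
Let $y\in M$, $U=U_y$, and let $G$ be an algebraic function on the conjugate variety $\overline U$. There is an integer $N$ with the following property. If an algebraic function $f$ on $U$ has zero $N$-jet at $y$, then
\begin{equation}\label{E:vanish}
\int_Uf(z)G(z)\,\psi(z,y)^s\mu(z)=0
\end{equation}
for all $s$ with $\Re s$ sufficiently large.
\end{lemma}

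\begin{proof}
Put $X=U\times\overline M$, and let $X^\circ\subset X$ be the affine open set of pairs $(z,u)$ with $K(y,u)K(z,u)\neq0$. In a local frame for the argument $u$, put
\[
f_1=K(y,u),\qquad f_2=\frac{K(z,u)K(y,y)}{K(z,y)},\qquad\tilde\psi=\frac{f_1}{f_2}.
\]
Then $\tilde\psi$ is an invertible algebraic function on $X^\circ$, and $\tilde\psi(z,z)=\psi(z,y)$. We identify $U$ with $\C^n$ and let $dz$ be its standard holomorphic volume form. The form $G\mu$ is the restriction to the diagonal of $dz\wedge\theta$, where $\theta$ is an algebraic relative $n$-form on $X^\circ$ over $U$. Indeed, one can take a constant multiple of $G(u)\det g(z,u)\,d\bar u$.

Let $j:X^\circ\to X$ be the inclusion and $\Ncal=j_*\O_{X^\circ}[s]\,\tilde\psi^s$. Let $\M\subset\Ncal$ be the $\D_X[s]$-submodule generated locally by $(f_1f_2)^{-a}\tilde\psi^s$. We take $a$ so large that $\theta\tilde\psi^s$ is a section of $\Omega^n_{X/U}\otimes\M$. Locally, $\M$ is a quotient of the module in (a) under the substitution $s_1=s-a$, $s_2=-s-a$. Hence
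\[
\Ch\M\subset W\cap\{t_1=-t_2=t\}.
\]

Consider $\Pcal=R^n\pi_*(\Omega^\bullet_{X/U}\otimes\M)$. We claim that any point $(z,\xi,t)$ of $\Ch\Pcal$ with $t\neq0$ has $z=y$. By (a) and (b), there are points $(z_i,u_i)\in X^\circ$ tending to some $(z,u)\in X$ and numbers $t_{1,i}\to t$, $t_{2,i}\to-t$ such that
\[
(t_{1,i}\,d\log f_1+t_{2,i}\,d\log f_2)(z_i,u_i)\to(\xi,0).
\]
The component along $U$ shows that $\beta(z_i,u_i)$ stays in a compact subset of $T^*_LM$. Since $\beta$ is an isomorphism, $K(z,u)\neq0$. The component along $\overline M$ now shows that $\bar\beta(y,u_i)$ stays in a compact set, so $K(y,u)\neq0$. Passing to the limit in that component gives $\bar\beta(y,u)=\bar\beta(z,u)$. Therefore $z=y$, as claimed.

Thus over $U\setminus\{y\}$ the variety $\Ch\Pcal$ lies in $\{t=0\}$, and it is isotropic by (a) and (b). On this set a power of $t$ annihilates the graded module of a good filtration of $\Pcal$. That filtration is therefore good over $\D$ as well, and $\Pcal$ is a holonomic $\D$-module on $U\setminus\{y\}$. Its endomorphism algebra is finite dimensional, so the endomorphism $s$ is annihilated by a nonzero polynomial $b$. Consequently, $b(s)\Pcal$ is supported at $y$.

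It follows that the class of $b(s)\theta\tilde\psi^s$ in $\Gamma(U,\Pcal)$ is annihilated by all $f$ with zero $N$-jet at $y$, for some $N$. We map this class to the direct image of $\Ncal$. Since $X^\circ$ is affine, that direct image is computed by global relative forms. Hence
\[
b(s)f\,\theta\,\tilde\psi^s=d_{X/U}(\eta\,\tilde\psi^s),
\]
where $\eta$ is an algebraic relative $(n-1)$-form on $X^\circ$ depending polynomially on $s$.

We multiply by $dz$ and restrict to the diagonal. This shows that $b(s)fG\psi^s\mu$ is, up to sign, the differential of the restriction of $dz\wedge\eta\,\tilde\psi^s$. For large $\Re s$ this restriction extends by zero to a $C^1$ form on $M$, and $b(s)\neq0$. Now (\ref{E:vanish}) follows from Stokes' theorem.
\end{proof}

By a {\it chart} we mean an affine open set $V\subset M$ with \'etale coordinates and an algebraic frame of $L$.

\begin{lemma}\label{L:lower}
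Given $\tau\in H_l$ and a chart $V$, there are finitely many functions $c_\alpha\in\O(V)\otimes\C(s)$ such that
\begin{equation}\label{E:lower}
\sum_\alpha c_\alpha(s,x)\,\p_x^\alpha K(x,u)^s=\overline{\tau(u)}\,K(x,u)^{s-l}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k_0>l$ such that (\ref{E:reg}) holds for $k\geq k_0$. For $x\in V$ and $k\geq k_0$, consider the functional
\[
\Lambda(\sigma)=\langle\sigma,\ \tau K(\cdot,x)^{k-l}\rangle
\]
on $H_k$. Put $f=\sigma/K(\cdot,x)^k$ and $G=\bar\tau/K(x,\cdot)^l$. Then $\Lambda(\sigma)$ is $K(x,x)^k$ times the integral in (\ref{E:vanish}) with $y=x$ and $s=k$. That integral is holomorphic in the half-plane $\Re s>(k+l)/2$, which contains $k$. By Lemma \ref{L:order}, $\Lambda(\sigma)$ depends only on the $N$-jet of $\sigma$ at $x$, where $N=N(x)$ is independent of $k$.

We apply $\Lambda$ to $\sigma=\Pi_k(\cdot,u)$. The reproducing property shows that, at the point $x$ and for $s=k$, equation (\ref{E:lower}) has a numerical solution $(c_\alpha)$ with $|\alpha|\leq N(x)$. Since $V$ is not a countable union of proper subvarieties, one integer $N\geq l$ serves for a Zariski dense set of points~$x$.

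Multiplied by $K^{N-s}$, equation (\ref{E:lower}) becomes a linear system
\[
\sum_{|\alpha|\leq N}c_\alpha v_\alpha(s,x)=v(x)
\]
in the finite dimensional space $\overline{H_N}$, with coefficients algebraic on $\C\times V$. It is solvable on a Zariski dense set, so $v$ and the $v_\alpha$ are linearly dependent everywhere. It therefore has a unique solution, which is algebraic, outside the closed set $S$ where the $v_\alpha$ themselves are dependent.

For large $k$ the sections of $L^k$ generate the $N$-jets at every point. By (\ref{E:reg}), this means that $S$ does not meet $\{k\}\times V$. The projection of $S$ to $\C$ is constructible and omits infinitely many points, so it is finite. Hence $c_\alpha\in\O(V)\otimes\C(s)$.
\end{proof}

Let $\D_s(M)$ be the algebra of global differential operators on $L^s$ over the field $\C(s)$. Its elements are given on the charts by differential operators with coefficients in $\O(V)\otimes\C(s)$, glued by conjugation with the $s$-th powers of the transition functions of $L$. We put $\nu=1/s$ and regard the elements of $\A\otimes\C(\nu)$ as formal functions by expanding them at $\nu=0$.

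\begin{theorem}\label{T:star}
Suppose that the quantization is regular and that $c_1(M)$ is proportional to $c_1(L)$. Then $\A\otimes\C(\nu)$ is closed under the Berezin star product and under the formal Berezin transform. For $F,F'\in\A$, the series $F\star F'$ converges at $\nu=1/k$ to $F*_kF'$ for all large $k$. The mapping
\begin{equation}\label{E:iso}
\D_s(M)\to(\A\otimes\C(\nu),\star),\qquad T\mapsto K^{-s}\,T_x(K^s),
\end{equation}
is an isomorphism of algebras.
\end{theorem}

\begin{proof}
The mapping (\ref{E:iso}) is injective, even on a single chart, because the vectors $v_\alpha$ in the last proof are generically independent for every $N$. By Lemma \ref{L:lower}, the function (\ref{E:symbol}) is the image of $\sigma\sum c_\alpha\p^\alpha$ on each chart. By injectivity, these operators glue. Thus (\ref{E:iso}) is bijective.

Let $T$ correspond to $F$. For large $k$ we may put $s=k$ in $T$ and obtain an operator on $H_k$. By (\ref{E:reg}), it maps $\Pi_k(\cdot,y)$ to $F(\cdot,y)\Pi_k(\cdot,y)$, so its covariant symbol is $F$. If $T'$ corresponds to $F'$, it follows that $F*_kF'$ is the value at $s=k$ of the image of $TT'$. That image is rational in $s$. Its expansion at infinity converges and coincides with the asymptotic expansion $F\star F'$. This proves the statements on the star product.

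The Berezin transform of a function is the covariant symbol of its Toeplitz operator. The Toeplitz operator of (\ref{E:symbol}) on $H_k$ is $\tau^*\sigma$, where $\sigma$ and $\tau$ act by multiplication from $H_k$ to $H_{k+l}$. We have $\tau^*\Pi_{k+l}(\cdot,y)=\overline{\tau(y)}\,\Pi_k(\cdot,y)$. Comparison with (\ref{E:lower}) gives
\[
\tau^*=\frac{P(k)}{P(k+l)}\sum_\alpha c_\alpha(k+l,x)\,\p^\alpha.
\]
So $\tau^*\sigma$ is the value at $s=k$ of an element of $\D_s(M)$, and its covariant symbol is the value of an element of $\A\otimes\C(\nu)$.
\end{proof}

\end{document}
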